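\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\A{\mathbf{A}}
\newcommand\Z{\mathbb{Z}}
\newcommand\I{\mathcal{I}}
\newcommand\cc{\mathfrak{c}}
\newcommand\rest{\mathord{\upharpoonright}}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Martin's Axiom refutes the additivity of strong homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if Martin's Axiom holds and the continuum hypothesis fails, then $\lim^2\A\neq0$ while $\lim^n\A=0$ for every $n\geq3$. Martin's Axiom therefore implies that strong homology is not additive, whatever the size of the continuum. We also show, without large cardinals, that $\lim^2\A_\kappa$ can vanish for all cardinals $\kappa$ at once.
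\end{abstract}

\maketitle

\section{Introduction}

Marde\v{s}i\'c and Prasolov discovered in \cite{MP} that the additivity of strong homology depends on the derived limits of an inverse system $\A$ indexed by $\omega^\omega$. They refuted additivity under the continuum hypothesis (CH) by showing that $\lim^1\A\neq0$. Bannister recently proved in \cite{AYN} that this system and its wider relatives $\A_\kappa$ are the only obstructions: strong homology is additive on locally compact metric spaces of weight at most $\kappa$ exactly when $\lim^n\A_\kappa=0$ for all $n\geq1$.

The results on these limits closest to ours are the following. We write $\cc$ for $2^{\aleph_0}$ and MA for Martin's Axiom.
\begin{itemize}
\item In \cite{DSV}, Dow, Simon, and Vaughan derive $\lim^1\A=0$ from the Proper Forcing Axiom (PFA). In \cite{Tod}, Todor\v{c}evi\'c shows that $\mathrm{MA}+\neg\mathrm{CH}$ does not suffice for this.
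\item In \cite{Ber}, Bergfalk derives $\lim^2\A\neq0$ from PFA, using its consequences $\cc=\aleph_2$ and $\diamondsuit(S^{\omega_2}_{\omega_1})$.
\item In \cite{BL}, Bergfalk and Lambie-Hanson use a weakly compact cardinal to make all higher limits of $\A$ vanish, in a model of $\mathfrak b=\mathfrak d=\cc$. Bergfalk, Hru\v{s}\'ak, and Lambie-Hanson obtain the vanishing from Cohen reals alone in \cite{BHL}. Bannister does so for any one $\A_\kappa$ in \cite{ADL}, making $\cc$ much larger than $\kappa$.
\item In \cite{VV}, \cite{CL}, and \cite{WD}, $\lim^n\A\neq0$ is derived from $\mathfrak d=\aleph_n$ together with weak diamonds and, in \cite{VV}, a scale. In \cite{Cas}, Casarosa obtains $\lim^2\A\neq0$ from $\clubsuit$-type principles, together with a square principle when $\cc$ is large.
\item In \cite{BC}, Bergfalk and Casarosa show that in $L$, the group $\lim^n\A_\kappa$ is nonzero whenever Goblot's theorem \cite{Gob} allows it.
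\end{itemize}
In these results, nonvanishing for $\A$ above degree one rests on a guessing principle. Vanishing above degree one rests on a small continuum or on the details of a particular forcing extension. We show that MA by itself decides every degree above one.

\begin{thm}\label{main}
Assume $\mathrm{MA}+\neg\mathrm{CH}$. Then:
\begin{enumerate}
\item\label{high} $\lim^n\A[H]=0$ for every $n\geq3$ and every countable abelian group $H$.
\item\label{two} $\lim^2\A\neq0$. In fact, this group has cardinality $2^{\cc}$.
\end{enumerate}
\end{thm}

The proof uses MA only for posets with precaliber $\aleph_1$.

Let $Y$ be the three-dimensional Hawaiian earring. By \cite{MP}, for $p=1,2$ we have $\overline H_p(Y)=0$ and $\overline H_p(\coprod_\omega Y)\cong\lim^{3-p}\A$. Theorem \ref{main} and the result of \cite{MP} under CH thus give the following.

\begin{cor}
MA implies that strong homology is not additive on the class of closed subspaces of $\mathbb R^4$.
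\end{cor}

Theorem \ref{main} has two further consequences. First, together with \cite{MP}, \cite{DSV}, and \cite{Tod}, it shows that the possible values of $\{n\geq1\mid\lim^n\A\neq0\}$ under MA are exactly $\{1\}$, $\{2\}$, and $\{1,2\}$.

Second, for $n\geq3$ any model of $\mathrm{MA}+\cc=\aleph_n$ satisfies $\mathfrak b=\mathfrak d=\aleph_n$ and $\lim^n\A=0$. The guessing principles in \cite{VV}, \cite{CL}, and \cite{WD} therefore cannot be removed in these degrees. The same model satisfies $\lim^n\A[\bigoplus_{\omega_n}\Z]\neq0$ by \cite[Theorem A(1)]{CL}, so the implication asked for in \cite[Question 4.4]{AYN} fails when it is read one degree at a time.

Bannister also asks in \cite[Question 4.1]{AYN} whether $\lim^n\A_\kappa$ can vanish for all $n\geq1$ and all $\kappa$, and singles out $\lim^2\A_{\cc}$ in \cite[Question 4.2]{AYN}. Our second theorem answers the latter question, and settles the former through degree two, with no large cardinals.

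\begin{thm}\label{wide}
If ZFC is consistent, then so is ZFC together with both of the following:
\begin{enumerate}
\item $\lim^1\A_\kappa=\lim^2\A_\kappa=0$ for every cardinal $\kappa$.
\item $\lim^n\A_\kappa=0$ for every $n\geq1$ and every $\kappa<\beth_\omega$.
\end{enumerate}
\end{thm}

By \cite[Theorem 1.1]{AYN}, strong homology in this model is additive on locally compact metric spaces of weight at most $\kappa$, for each $\kappa<\beth_\omega$. We make no claim here about degrees $n\geq3$ at widths $\kappa\geq\beth_\omega$. Sections \ref{MA_section} and \ref{wide_section} prove the two theorems and are independent of each other.

\section{Preliminaries}

\begin{defn}
Let $\lambda$ be a set and $H$ an abelian group. Put $X=\lambda\times\omega$.
\begin{itemize}
\item For $f\in\omega^\lambda$, let $I(f)=\{(\xi,i)\in X\mid i<f(\xi)\}$. The ideal generated by these sets is $\I_\lambda$.
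\item For $Y\subseteq X$, let $F(Y)$ be the group of finitely supported functions from $Y$ to $H$.
\item $\A_\lambda[H]$ is the system of the groups $F(I(f))$ with the restriction maps. We omit $H$ when $H=\Z$ and $\lambda$ when $\lambda=\omega$.
\end{itemize}
\end{defn}

\begin{defn}
Let $K$ be a simplicial complex, with the empty face included, whose vertices $v$ are labelled by sets $a_v\in\I_\lambda$. For a face $\sigma$ let $a_\sigma=\bigcap_{v\in\sigma}a_v$, where $a_\emptyset=X$.

For $Y\subseteq X$ and $k\geq-1$, let $C^k(K;Y)$ consist of the alternating functions $c$ on ordered faces with $k+1$ vertices such that $c(\sigma)\in F(Y\cap a_\sigma)$. The coboundary $d$ is the usual alternating sum, with each term restricted to the common domain. We write $H^k(K;Y)$ for the cohomology and speak of cocycles and coboundaries \emph{over $Y$}. If $db=c$, we call $b$ a \emph{primitive} of $c$.

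The complex of all finite subsets of $S$ is denoted $\Delta(S)$, and we abbreviate $H^k(\Delta(S);Y)$ to $H^k(S;Y)$.
\end{defn}

We use the following standard facts freely; for the last, see \cite[Section 2]{BL} or \cite[Section 2]{CL}.
\begin{itemize}
\item A partition of $Y$ into two sets splits $C^\bullet(K;Y)$ as a direct sum.
\item If $c$ is a cocycle on $\Delta(S)$ and $v\in S$, then $c(v,\cdot)$ is a primitive of $c$ over $a_v$. In particular, $C^\bullet(\Delta(S);Y)$ is exact if $Y\subseteq a_v$ for some $v\in S$.
\item Two families whose traces on $Y$ refine each other have the same cohomology over $Y$.
\item $H^n(\I_\lambda;Z\times\omega)\cong\lim^n\A_Z[H]$ for $Z\subseteq\lambda$ and $n\geq1$.
\end{itemize}

Write $=^*$ for equality modulo finite. A family of functions $\theta_v\colon a_v\to H$ is \emph{coherent} if any two agree modulo finite on their common domain. An alternating family $\varphi_{uv}\colon a_u\cap a_v\to H$ is \emph{$2$-coherent} if $\varphi_{vw}-\varphi_{uw}+\varphi_{uv}=^*0$ for all $u,v,w$. It is \emph{trivial} if there are $\psi_v\colon a_v\to H$ with $\varphi_{uv}=^*\psi_v-\psi_u$ for all $u,v$.

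If $F(Y)$ is replaced by $H^Y$, the cochain complex of $\Delta(S)$ becomes a product of cochain complexes of simplices, which is exact in degrees $\geq0$. The long exact sequence then identifies $H^2(S;X)$ with the group of $2$-coherent families on $S$ modulo the trivial ones.

Finally, we need Hausdorff's gap construction in the following form; see \cite{Bek} or \cite{DSV}.

\begin{fact}\label{Hausdorff}
Let $\langle a_\gamma\mid\gamma<\omega_1\rangle$ be subsets of a countable set which strictly increase modulo finite. There are $\theta_\gamma\subseteq a_\gamma$ such that $\theta_{\gamma'}\cap a_\gamma=^*\theta_\gamma$ whenever $\gamma<\gamma'$, and no set $t$ satisfies $t\cap a_\gamma=^*\theta_\gamma$ for all $\gamma$.
\end{fact}

\section{The proof of Theorem \ref{main}}\label{MA_section}

In this section $X=\omega\times\omega$ and $H$ is countable. Both halves of the theorem come from the fact that cocycles of degree at least two can always be trivialized by ccc forcing. Hausdorff gaps show that this is false in degree one. A similar contrast appears in the work of Avil\'es and Todor\v{c}evi\'c \cite{AT}, where MA rules out small triple gaps.

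\begin{lem}\label{small}
Assume MA. If $|S|<\cc$ and $n\geq2$, then $H^n(S;Y)=0$ for every labelling of $S$ and every $Y\subseteq X$.
\end{lem}

\begin{proof}
We may assume $Y=X$. Fix an $n$-cocycle $c$ on $\Delta(S)$. Let $\mathbb T_c$ consist of the pairs $p=(s_p,b_p)$ such that $s_p\subseteq S$ is finite and $b_p$ is a primitive of the restriction of $c$ to $\Delta(s_p)$. Order $\mathbb T_c$ by extension in both coordinates.

\begin{claim}\label{amalgam}
Suppose $p_1,\dots,p_m\in\mathbb T_c$, the sets $s_{p_i}$ form a $\Delta$-system with root $r$, and the $b_{p_i}$ agree on $\Delta(r)$. If $s\subseteq S$ is finite and contains every $s_{p_i}$, then the $p_i$ have a common extension $q$ with $s_q=s$.
\end{claim}

\begin{proof}
We work at one point $x\in X$ at a time. Let $S_x=\{v\in S\mid x\in a_v\}$, and put
\[\Delta_x=\Delta(s\cap S_x),\qquad L_x=\bigcup_{i\leq m}\Delta(s_{p_i}\cap S_x).\]
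Evaluation at $x$ turns $c$ into an ordinary $H$-valued $n$-cocycle $c_x$ on $\Delta_x$. It turns the $b_{p_i}$ into a single primitive $b_x$ of $c_x$ on $L_x$.

If $r$ meets $S_x$, then $L_x$ is a cone. Otherwise $L_x$ is a disjoint union of simplices, possibly empty. Since $n-1\geq1$, in both cases every $(n-1)$-cocycle on $L_x$ is a coboundary.

Choose any primitive $b'$ of $c_x$ on $\Delta_x$. On $L_x$ the difference $b_x-b'$ is a cocycle, so it equals $dw$ for some $w$. Extend $w$ to $\Delta_x$ by zero. Then $b'+dw$ is a primitive of $c_x$ on $\Delta_x$ which extends $b_x$.

Because $s$ is finite, $c_x$ and $b_x$ are both zero for all but finitely many $x$. At those $x$ we choose the zero extension. The extensions then assemble to a cochain with finitely supported values, which we take as $b_q$.
\end{proof}

For a given finite $r$ there are only countably many cochains on $\Delta(r)$, since $X$ and $H$ are countable. By the $\Delta$-system lemma and Claim \ref{amalgam}, $\mathbb T_c$ has precaliber $\aleph_1$. The case $m=1$ of the claim shows that $\{p\mid v\in s_p\}$ is dense for each $v\in S$. A filter meeting these fewer than $\cc$ dense sets yields a primitive of $c$.
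\end{proof}

The first half of the theorem now follows by a recursion familiar from Goblot's theorem \cite{Gob} and Eklof's lemma \cite{Ekl}.

\begin{proof}[Proof of Theorem \ref{main}(\ref{high})]
Enumerate $\I_\omega$ as $\langle a_\beta\mid\beta<\cc\rangle$, and let $c$ be an $n$-cocycle on $\Delta(\cc)$ with $n\geq3$. We define a primitive $b$ on $\Delta(\beta)$ by recursion on $\beta$, taking unions at limits.

To extend $b$ from $\Delta(\beta)$ to $\Delta(\beta+1)$, we need an $(n-2)$-cochain $b(\beta,\cdot)$ on $\Delta(\beta)$ such that
\[d\bigl(b(\beta,\cdot)\bigr)=b-c(\beta,\cdot)\quad\text{over }a_\beta.\]
Both terms on the right are primitives of $c$ on $\Delta(\beta)$ over $a_\beta$, so their difference is an $(n-1)$-cocycle. As $n-1\geq2$ and $|\beta|<\cc$, Lemma \ref{small} provides the required cochain.
\end{proof}

For the second half we build $2$-coherent families along a scale, inserting Hausdorff gaps at stages of cofinality $\omega_1$ as in \cite{Ber}. Lemma \ref{small} will carry the construction through the stages where \cite{CL} and \cite{Cas} use a square sequence. The next lemma replaces the guessing principle.

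Assume $\mathrm{MA}+\neg\mathrm{CH}$ for the rest of this section, and take $H=\Z/2$. We identify functions into $H$ with sets, so that addition is symmetric difference. Recall that $\cc$ is regular and $\mathfrak b=\mathfrak d=\cc$. Fix the following:
\begin{itemize}
\item a $<^*$-increasing cofinal sequence $\langle h_\alpha\mid\alpha<\cc\rangle$ in $\omega^\omega$, with $a_\alpha=I(h_\alpha)$;
\item an enumeration $\langle s_\xi\mid\xi<\cc\rangle$ of $\mathcal P(X)$;
\item the stationary set $E=\{\delta<\cc\mid\cf\delta=\omega_1\}$.
\end{itemize}
For $\delta\in E$, let $V_\delta$ be the vector space $\prod_{\alpha<\delta}\mathcal P(a_\alpha)/\mathrm{fin}$. Let $W_\delta$ be the subspace spanned by the families
\[\langle t\cap a_\alpha\mid\alpha<\delta\rangle\quad(t\subseteq X)\qquad\text{and}\qquad\langle s_{\xi(\alpha)}\cap a_\alpha\mid\alpha<\delta\rangle\quad(\xi\colon\delta\to\delta).\]

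\begin{lem}\label{gap}
For each $\delta\in E$ there is a coherent family $\Theta^\delta\in V_\delta\setminus W_\delta$.
\end{lem}

\begin{proof}
Let $\langle\alpha_\gamma\mid\gamma<\omega_1\rangle$ be increasing and cofinal in $\delta$, and let
\[\mathcal S=\{s_\xi\mid\xi<\delta\}\cup\{a_\alpha\mid\alpha<\delta\}.\]
Say that a set \emph{splits} a pair of points if it contains exactly one of them. We first find a set $P$ of pairwise disjoint pairs from $X$ such that:
\begin{itemize}
\item each member of $\mathcal S$ splits only finitely many pairs in $P$;
\item for each $\gamma$, infinitely many pairs in $P$ lie inside $a_{\alpha_{\gamma+1}}\setminus a_{\alpha_\gamma}$.
\end{itemize}
Consider conditions $(p,u)$, where $p$ is a finite set of disjoint pairs and $u\subseteq\mathcal S$ is finite. An extension may enlarge both sets, but may only add pairs which no member of $u$ splits. This poset is $\sigma$-centered. Every infinite subset of $X$ contains two unused points which no member of $u$ separates. So the requirements on $P$ amount to fewer than $\cc$ dense sets, and MA gives $P$.

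The sets $\bar a_\gamma=\{e\in P\mid e\subseteq a_{\alpha_\gamma}\}$ strictly increase modulo finite. Choose $\bar\theta_\gamma\subseteq\bar a_\gamma$ as in Fact \ref{Hausdorff}. Pick a point $x_e$ in each $e\in P$, and put
\[\theta_{\alpha_\gamma}=\{x_e\mid e\in\bar\theta_\gamma\}.\]
These sets cohere, because each $a_{\alpha_\gamma}$ splits only finitely many pairs. For any other $\alpha<\delta$, put $\theta_\alpha=\theta_{\alpha_\gamma}\cap a_\alpha$, where $\gamma$ is least with $\alpha<\alpha_\gamma$. This defines a coherent family $\Theta^\delta$.

For $t\subseteq X$, let $\chi(t)$ be the set of pairs in $P$ which $t$ splits. The map $\chi$ is additive, and it sends finite sets and members of $\mathcal S$ to finite sets. Moreover,
\[\chi(t\cap a_{\alpha_\gamma})=^*\chi(t)\cap\bar a_\gamma\qquad\text{and}\qquad\chi(\theta_{\alpha_\gamma})=\bar\theta_\gamma.\]
Suppose $\Theta^\delta\in W_\delta$. Then there is one set $t$ such that, for every $\gamma$, we have $\theta_{\alpha_\gamma}=^*(t+s)\cap a_{\alpha_\gamma}$ for some finite sum $s$ of members of $\mathcal S$. Applying $\chi$ gives $\bar\theta_\gamma=^*\chi(t)\cap\bar a_\gamma$ for every $\gamma$. This contradicts the choice of the $\bar\theta_\gamma$.
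\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(\ref{two})]
For each $\delta\in E$, choose a linear map $\ell_\delta\colon V_\delta\to\Z/2$ which vanishes on $W_\delta$ and has $\ell_\delta(\Theta^\delta)=1$. Given a $2$-coherent family $\Phi=\langle\varphi_{\alpha\beta}\rangle$ on the scale, put
\[T(\Phi)=\bigl\{\delta\in E\bigm|\ell_\delta(\langle\varphi_{\alpha\delta}\mid\alpha<\delta\rangle)=1\bigr\}.\]
This makes sense because $a_\alpha\cap a_\delta=^*a_\alpha$ for $\alpha<\delta$. The map $T$ is additive.

Suppose that $\Phi$ is trivialized by $\langle\psi_\alpha\mid\alpha<\cc\rangle$, and write $\psi_\alpha=s_{\xi(\alpha)}$. If $\delta\in E$ is closed under $\xi$, then
\[\langle\varphi_{\alpha\delta}\mid\alpha<\delta\rangle=\langle(\psi_\delta+s_{\xi(\alpha)})\cap a_\alpha\mid\alpha<\delta\rangle\in W_\delta.\]
Hence $T(\Phi)$ is nonstationary.

Next we show that every $E'\subseteq E$ is of the form $T(\Phi)$. Suppose that a $2$-coherent family has been defined on the indices below $\beta<\cc$. By Lemma \ref{small} it has a trivialization $\Upsilon=\langle\upsilon_\alpha\mid\alpha<\beta\rangle$. If $\beta\in E$, then $\Upsilon+\Theta^\beta$ is also a trivialization, so we may arrange that $\ell_\beta(\Upsilon)=1$ exactly when $\beta\in E'$. Put $\varphi_{\alpha\beta}=\upsilon_\alpha\cap a_\beta$ for $\alpha<\beta$. For $\alpha<\alpha'<\beta$, on the common domain we have
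\[\varphi_{\alpha'\beta}+\varphi_{\alpha\beta}+\varphi_{\alpha\alpha'}=\upsilon_{\alpha'}+\upsilon_\alpha+\varphi_{\alpha\alpha'}=^*0,\]
so $2$-coherence is preserved. The resulting family has $T(\Phi)=E'$.

Every $2$-coherent family on the scale extends to $\I_\omega$. Indeed, choose for each $a\in\I_\omega$ an index $\alpha(a)$ with $a\subseteq^*a_{\alpha(a)}$, taking $\alpha(a_\beta)=\beta$, and put $\varphi_{ab}=\varphi_{\alpha(a)\alpha(b)}\cap a\cap b$. Thus $T$ induces a surjection
\[\lim\nolimits^2\A[\Z/2]\longrightarrow\mathcal P(E)/\mathrm{NS},\]
where NS is the nonstationary ideal. The sequence $0\to\Z\to\Z\to\Z/2\to0$ gives an exact sequence
\[\lim\nolimits^2\A\longrightarrow\lim\nolimits^2\A[\Z/2]\longrightarrow\lim\nolimits^3\A,\]
whose last term is zero by part (\ref{high}). So $\lim^2\A$ maps onto $\mathcal P(E)/\mathrm{NS}$. That group has cardinality $2^{\cc}$, since $E$ splits into $\cc$ stationary sets. Finally, there are only $2^{\cc}$ cocycles.
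\end{proof}

\section{The proof of Theorem \ref{wide}}\label{wide_section}

In this section $H$ ranges over the free abelian groups, which we identify with the groups $\bigoplus_\nu\Z$ for cardinals $\nu$. We first show that Cohen subsets of a regular cardinal $\theta$ reduce vanishing at larger widths to vanishing at widths below $\theta$. We then prove a ZFC lemma which passes singular cardinals in degrees one and two.

The strategy for the first step is that of \cite{BHL} and \cite{ADL}: trivialize a cocycle on a set of generic functions, and then propagate the trivialization. In place of their higher-dimensional $\Delta$-systems we use joins of simplicial complexes, which puts no upper bound on the width.

\begin{defn}
A labelled complex $L$ is \emph{$m$-acyclic} if $H^k(L;Y)=0$ for all $k\leq m$, all $Y\in\I_\lambda$, and all free $H$.
\end{defn}

We write $K*L$ for the join of two complexes with disjoint vertex sets.

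\begin{lem}\label{kernel}
Suppose that $L$ is $m$-acyclic, $s\geq1$, and $K'\subseteq K$ contains every face of $K$ with fewer than $s$ vertices. For any $Y\subseteq X$, the kernel of the restriction $C^\bullet(K*L;Y)\to C^\bullet(K'*L;Y)$ is exact in degrees $\leq m+s$.

In particular, $H^k(K*L;Y)\to H^k(L;Y)$ is injective for $k\leq m+1$.
\end{lem}

\begin{proof}
Let $c$ be a cocycle in the kernel, of degree $k\leq m+s$. Suppose that $c(\sigma,\cdot)=0$ for every $\sigma\in K$ with $|\sigma|<t$; this holds for $t=s$. If $|\sigma|=t$, then $c(\sigma,\cdot)$ is a cocycle on $L$ of degree $k-t\leq m$ over $Y\cap a_\sigma\in\I_\lambda$. It therefore has a primitive, which we take to be zero when $\sigma\in K'$.

These primitives, suitably signed, form a cochain in the kernel. Subtracting its coboundary makes $c(\sigma,\cdot)=0$ for $|\sigma|\leq t$. After the step $t=k+1$ the cocycle is zero. The last assertion is the case $K'=\{\emptyset\}$, $s=1$.
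\end{proof}

\begin{lem}\label{join}
Let $S_0,\dots,S_r$ be disjoint, with each $\Delta(S_j)$ being $m$-acyclic, and suppose $r\leq m+1$. Let $J_r$ be the complex of subsets of $\bigcup_{j\leq r}S_j$ which meet each $S_j$ at most once. Then $J_r$ is $(r-1)$-acyclic.
\end{lem}

\begin{proof}
By induction on $r$. The case $r=0$ holds because $H^{-1}$ depends only on the vertices. For $r>0$, the complex $\Delta(S_r)*J_{r-1}$ is $m$-acyclic by Lemma \ref{kernel}. The same lemma, with $s=2$ and $L=J_{r-1}$, shows that the kernel of the restriction from this complex to $J_r$ is exact in degrees $\leq r$. Now use the long exact sequence.
\end{proof}

Fix a regular cardinal $\theta$. For $Z\subseteq\lambda$, the words \emph{off $Z$} will mean over $(\lambda\setminus Z)\times\omega$.

\begin{defn}
A family $S$ of members of $\I_\lambda$ is \emph{$n$-good} (for $\theta$) if:
\begin{enumerate}
\item[(a)] every member of $\I_\lambda$ of size less than $\theta$ is contained in a member of $S$;
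\item[(b)] every infinite member of $\I_\lambda$ has infinite intersection with a member of $S$;
\item[(c)] for $1\leq k\leq n$ and free $H$, every $k$-cocycle on $\Delta(S)$ is a coboundary off some $Z$ with $|Z|<\theta$.
\end{enumerate}
\end{defn}

If $S$ is $n$-good, then $\Delta(S)$ is $n$-acyclic. To see this, fix $Y\in\I_\lambda$. Degree $-1$ follows from (a). A $0$-cocycle over $Y$ glues to a function whose support is finite by (b). In degree $k\geq1$, use (c) off $Z$, and note that $Y\cap(Z\times\omega)$ lies in a single member of $S$ by (a).

Goodness is also preserved by any forcing which adds no sequences of ordinals of length $|S|+\theta$, since it only quantifies over objects of that size.

Let $\Fn(D,\omega,\theta)$ be the poset of partial functions from $D$ to $\omega$ of size less than $\theta$.

\begin{prop}\label{generic}
Suppose $\theta^{<\theta}=\theta$, $|S|\geq\theta^{+n+1}$, and $S\times\lambda\subseteq D$. Let $G\colon D\to\omega$ be generic for $\Fn(D,\omega,\theta)$, and put $f_\alpha=G(\alpha,\cdot)$. Then $\langle I(f_\alpha)\mid\alpha\in S\rangle$ is $n$-good in $V[G]$.
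\end{prop}

\begin{proof}
We argue by induction on $n$, for all ground models and all $\lambda$, $S$, $D$ at once. We may assume $\lambda\neq\emptyset$.

The forcing is $\theta$-closed and has the $\theta^+$-cc. So the models $V[G\rest T]$, for $T\in V$, have the same cardinals and the same posets $\Fn(\cdot,\omega,\theta)$ on sets from $V$, and they satisfy $\theta^{<\theta}=\theta$. Moreover, a sequence of ground model objects of length $\nu\geq\theta$ lies in $V[G\rest T]$ for some $T\in V$ of size at most $\nu$.

Clause (a) holds by density, and it implies (b) when $\theta>\omega$. When $\theta=\omega$, a countably infinite $Y\in\I_\lambda$ lies in some $V[G\rest T]$ with $T$ countable. Any $f_\alpha$ which is generic over that model has $I(f_\alpha)\cap Y$ infinite. It remains to prove (c) for $k=n\geq1$.

Let $c$ be an $n$-cocycle on $\Delta(S)$, and put $\nu=\theta^{+n}$. Fix $S'\subseteq S$ in $V$ of size $\nu$, and let $c'$ be the restriction of $c$ to $\Delta(S')$. Choose $T\in V$, consisting of $S'\times\lambda$ and at most $\nu$ other coordinates, such that $c'\in W=V[G\rest T]$. Call $\alpha\in S$ \emph{fresh} if its row $\{\alpha\}\times\lambda$ misses $T$. There are more than $\nu$ fresh indices.

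For a fresh $\alpha$, the cochain $c(\alpha,\cdot)$ restricts to a primitive of $c'$ over $I(f_\alpha)$. This primitive lies in the extension of $W$ by the row of $\alpha$ and $\nu$ further coordinates. So if $\mathbb Q=\Fn(\lambda\sqcup\nu,\omega,\theta)$ and $\dot g$ names its generic function on $\lambda$, then some $q\in\mathbb Q$ forces over $W$ that $c'$ is a coboundary over $I(\dot g)$.

For $u\subseteq\{0,\dots,n\}$, let $\mathbb Q^u$ be the product of copies, indexed by $u$, of $\mathbb Q$ below $q$. Call its generic functions $\dot g_j$. Working in $W$, we choose $\mathbb Q^u$-names
\[\dot e_u\in C^{n-|u|}\Bigl(\Delta(S');\bigcap_{j\in u}I(\dot g_j)\Bigr)\]
such that $\dot e_\emptyset=c'$ and, for $u=\{u_0<\dots<u_{t-1}\}$ with $t\geq1$, it is forced that
\begin{equation}\label{stair}
(-1)^{t-1}d\dot e_u=\sum_{i<t}(-1)^i\dot e_{u\setminus\{u_i\}}.
\end{equation}
For $t=1$ this is possible by the choice of $q$. For $t\geq2$, the earlier instances of \eqref{stair} show that the right side is a cocycle of degree $n-t+1\leq n-1$. It has a primitive because, by the inductive hypothesis, $\Delta(S')$ is $(n-1)$-acyclic in every $\mathbb Q^u$-extension of $W$.

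The last name $\dot e_{\{0,\dots,n\}}$ has degree $-1$, so it denotes one finitely supported function. Choose $(q_0,\dots,q_n)$ deciding this function. Choose $Z\subseteq\lambda$ of size less than $\theta$ which contains each $\operatorname{dom}(q_j)\cap\lambda$ and is such that the decided function vanishes off $Z$.

In $V$, choose disjoint sets $R_0,\dots,R_n$, each consisting of $\nu$ fresh indices. To each $\alpha\in\bigcup_jR_j$ assign a set of $\nu$ coordinates from the remaining fresh rows, with these sets pairwise disjoint. The row of $\alpha$ and the coordinates assigned to it determine a filter $G_\alpha\subseteq\mathbb Q$. Any finitely many of these filters are mutually generic over $W$. By density, the set
\[S_j=\{\alpha\in R_j\mid q_j\in G_\alpha\}\]
has size $\nu$.

The set $S_j$ does not depend on the coordinates in $R_j\times(\lambda\setminus Z)$. We may therefore take the extension by all other coordinates as ground model, and apply the inductive hypothesis with $\lambda\setminus Z$ in place of $\lambda$. It shows that $\Delta(S_j)$ is $(n-1)$-acyclic off $Z$ in $V[G]$. By Lemma \ref{join}, so is the complex $J_n$ built from $S_0,\dots,S_n$.

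Let $\tau=\langle\alpha_j\mid j\in u\rangle$ be a face of $J_n$, where $\alpha_j\in S_j$. Let $\hat c(\tau,\cdot)$ be the interpretation of $\dot e_u$ by $\prod_{j\in u}G_{\alpha_j}$. By \eqref{stair}, $\hat c$ is an $n$-cocycle on $J_n*\Delta(S')$. It extends $c'$, and its restriction to $J_n$ vanishes off $Z$.

By Lemma \ref{kernel} with $L=J_n$, the cocycle $\hat c$ is a coboundary off $Z$. Hence so is $c'$. Finally, $\Delta(S')$ is $(n-1)$-acyclic in $V[G]$, so Lemma \ref{kernel} with $L=\Delta(S')$ shows that $c$ is a coboundary off $Z$.
\end{proof}

\begin{cor}\label{reduce}
Suppose that $n\geq1$ and that $\I_\lambda$ contains an $n$-good family for $\theta$. If $\lim^n\A_{\lambda'}[H]=0$ for all $\lambda'<\theta$, then $\lim^n\A_\lambda[H]=0$.
\end{cor}

\begin{proof}
The restriction of an $n$-cocycle on $\Delta(\I_\lambda)$ to the good family is a coboundary off some $Z$ of size less than $\theta$. By Lemma \ref{kernel}, the cocycle itself is a coboundary off $Z$. It is a coboundary over $Z\times\omega$ by hypothesis.
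\end{proof}

We turn to singular cardinals. Bergfalk showed in \cite{Ber} that the vanishing of $\lim^1\A$ propagates to all widths, and by \cite{BC} the analogous statement for $\lim^2$ can fail at width $\aleph_1$. The next lemma says that vanishing in degrees one and two cannot fail for the first time at a singular width.

\begin{lem}\label{singular}
Let $\mu$ be singular. Suppose that $\lim^1\A_\lambda[H]=\lim^2\A_\lambda[H]=0$ for all $\lambda<\mu$ and all free $H$. Then the same holds for $\lambda=\mu$.
\end{lem}

\begin{proof}
Let $\rho=\cf\mu$, and fix $\pi\colon\mu\to\rho$ whose fibers have size less than $\mu$. Put $X_m=\pi^{-1}(m)\times\omega$ and $\mathcal R=\{I(h\circ\pi)\mid h\in\omega^\rho\}$.

For $Y\subseteq X=\mu\times\omega$, let $B(Y)$ be the group of functions $Y\to H$ whose support meets every member of $\mathcal R$ in a finite set. Let $D(Y)=B(Y)/F(Y)$. The support of an element of $B(Y)$ is countable and meets only finitely many $X_m$. Hence
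\[D(Y)=\bigoplus_{m<\rho}D(Y\cap X_m).\]

For $W\subseteq X$, write $\lim^k_WD$ for the cohomology of the cochain complex of $\Delta(\I_\mu)$ with values in the groups $D(W\cap a_\sigma)$, taken over nonempty faces only. Define $\lim^k_WB$ in the same way.

\begin{claim}\label{shift}
For every $W\subseteq X$, the group $H^1(\I_\mu;W)$ is the cokernel of $B(W)\to\lim^0_WD$, and $H^2(\I_\mu;W)\cong\lim^1_WD$.
\end{claim}

\begin{proof}
For any $Y$, the complex $C^\bullet(\Delta(\mathcal R);Y)$ is a direct summand of one which computes the higher limits of $\A_\rho[\bigoplus_\mu H]$. So $H^1(\mathcal R;Y)=H^2(\mathcal R;Y)=0$. The $0$-cocycles of this complex form the group $B(Y)$.

Consider the double complex with entries $\prod_{\sigma,\tau}F(W\cap a_\sigma\cap a_\tau)$, where $\sigma$ and $\tau$ range over nonempty faces of $\Delta(\I_\mu)$ and $\Delta(\mathcal R)$. Since $a_\tau\in\I_\mu$, in the $\sigma$ direction it resolves the unaugmented cochain complex of $\Delta(\mathcal R)$ over $W$. In the $\tau$ direction its cohomology is given by $B$ in degree $0$, and vanishes in degrees $1$ and $2$.

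Comparing the two directions gives $\lim^0_WB=B(W)$ and $\lim^1_WB=\lim^2_WB=0$. The claim follows from the long exact sequence of $0\to F\to B\to D\to0$.
\end{proof}

Call $W$ \emph{narrow} if $W=Z\times\omega$ with $|Z|<\mu$. For narrow $W$, the claim and the hypothesis show that $\lim^1_WD=0$, and that every element of $\lim^0_WD$ comes from $B(W)$. Each $X_m$ is narrow.

\emph{Degree one.} Let $z\in\lim^0_XD$. Its $m$th component $z_m$ comes from an element of $B(X_m)$. Suppose infinitely many $z_m$ are nonzero. For each such $m$, choose $Y_m\subseteq X_m$ in $\I_\mu$ with $z_m(Y_m)\neq0$. Then $Y=\bigcup_mY_m\in\I_\mu$, and $z(Y)$ has infinitely many nonzero components, which is impossible. So $z$ comes from $B(X)$.

\emph{Degree two.} Let $z$ be a $1$-cocycle with values in $D$. For each $m$ write $z_m=de_m$, where $e_m(Y)\in D(Y\cap X_m)$. Each value of $z$ has only finitely many nonzero components. Hence, for $Y'\subseteq Y$ in $\I_\mu$,
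\begin{equation}\label{almost}
e_m(Y')=e_m(Y)\rest Y'\quad\text{for all but finitely many }m.
\end{equation}
Call $Y\in\I_\mu$ \emph{bad} if $e_m(Y)\neq0$ for infinitely many $m$. By \eqref{almost} and the countability of supports, every bad set has a countable bad subset.

Suppose $W$ is narrow, and let $e^W$ be a primitive of $z$ over $W$. For each $m$, the difference between $e_m$ and the $m$th component of $e^W$ is a $0$-cocycle over $W\cap X_m$. It therefore comes from some $g_m\in B(W\cap X_m)$. For a given $Y\subseteq W$ in $\I_\mu$, the value $e^W(Y)$ has only finitely many nonzero components. So $e_m(Y)$ is the class of $g_m\rest Y$ for all but finitely many $m$. It follows that every bad subset of $W$ meets the union of the supports of the $g_m$, a set of size at most $\rho$.

Take a maximal family of countable bad sets whose projections to $\mu$ are pairwise disjoint. Since $\rho^+<\mu$, any $\rho^+$ of them would lie in a narrow set, contrary to the last paragraph. So the union $Z$ of these projections has size at most $\rho$.

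By maximality, no subset of $X'=(\mu\setminus Z)\times\omega$ is bad. By \eqref{almost}, the sum $\sum_me_m(Y)\rest X'$ is then finite for every $Y\in\I_\mu$, and these sums form a primitive of $z$ over $X'$. Since $Z\times\omega$ is narrow, $z$ has a primitive there too. Thus $\lim^1_XD=0$, and Claim \ref{shift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wide}]
Start with a model of GCH which has no inaccessible cardinals. Let $\theta_0=\omega$, and let $\theta_\xi=\aleph_{\omega\cdot\xi+1}$ for $\xi\geq1$. Thus $\theta_{\xi+1}=\theta_\xi^{+\omega+1}$.

Force with the class length, full support iteration whose $\xi$th step is $\Fn(\theta_{\xi+1},\omega,\theta_\xi)$. As there are no inaccessibles, this is an iteration with Easton support, and the usual analysis applies (see \cite{Cum}):
\begin{itemize}
\item ZFC and all cofinalities are preserved;
\item $\theta_\xi^{<\theta_\xi}=\theta_\xi$ holds when step $\xi$ is reached;
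\item the later steps add no sequences of ordinals of length less than $\theta_{\xi+1}$.
\end{itemize}
In the final model $2^{\theta_\xi}=\theta_{\xi+1}$, so $\beth_\omega=\sup_{k<\omega}\theta_k$.

Fix $\xi$, $n\geq1$, and $\lambda\leq\theta_{\xi+1}$. By Proposition \ref{generic}, step $\xi$ adds a family in $\I_\lambda$ of size $\theta_\xi^{+n+1}$ which is $n$-good for $\theta_\xi$. The later steps preserve its goodness. By Corollary \ref{reduce}, the final model therefore satisfies:
\begin{center}
if $\lim^n\A_\lambda[H]=0$ for all $\lambda<\theta_\xi$, then $\lim^n\A_\lambda[H]=0$ for all $\lambda\leq\theta_{\xi+1}$.
\end{center}

For finite $\lambda$ all higher limits vanish, since the system has a cofinal tower with surjective maps. Induction on $\xi<\omega$ now gives part (2).

For $n=1,2$ the induction continues through all ordinals. At a limit $\xi$, the only cardinal below $\theta_\xi$ not yet treated is $\aleph_{\omega\cdot\xi}$. It is singular, so Lemma \ref{singular} applies. This gives part (1).
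\end{proof}

\section{Questions}

Lemma \ref{gap} uses MA only for $\sigma$-centered posets, whereas Lemma \ref{small} uses posets with precaliber $\aleph_1$. We do not know whether other standard fragments of MA suffice.

\begin{question}
Does MA for $\sigma$-linked posets imply that $\lim^n\A\neq0$ for some $n\geq1$?
\end{question}

Bannister and Moore ask in \cite{BM} whether $\{n\geq1\mid\lim^n\A\neq0\}$ can be an arbitrary set of positive integers. They also show that $\lim^1\A=0$ after any finite support iteration of nontrivial Knaster posets whose length has cofinality greater than $\aleph_1$. Together with the proof of Theorem \ref{main}, this realizes the set $\{2\}$ with an arbitrarily large continuum.

Our method trivializes all small cocycles of one degree, and in doing so removes every higher limit at once. It therefore says nothing about the following case of their question.

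\begin{question}
Is it consistent that $\lim^2\A\neq0$ and $\lim^4\A\neq0$, but $\lim^3\A=0$?
\end{question}

\end{document}
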